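# Involution modules of extended Hecke algebras: removing and classifying the signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig attached several Hecke modules to the involutions in an extended Weyl group. One comes from $G(F_{q^2})/G(F_q)$ with $G$ split, and its formulas contain various roots of unity. We show that a normalization by Gauss sums removes all of them, for every connected reductive group over $F_q$ and for Kac–Moody groups. For an arbitrary Coxeter group we determine all the coefficients for which formulas of this shape define a module, and we construct canonical bases. We also find the exact range of validity of Lusztig's signed generic formulas, which fail in type $B_2$.

## Introduction and statement of results

**0.1.** Let $(W,S)$ be a Coxeter system with length function $|\cdot|$. Let $w\mapsto w^*$ be an automorphism of square $1$ preserving $S$. Let $\Lambda$ be a $W$-set with an involution $\lambda\mapsto\lambda^*$ such that $(w\lambda)^*=w^*\lambda^*$. Suppose that each $\lambda\in\Lambda$ comes with a subgroup $W_\lambda$ which fixes $\lambda$ and is generated by reflections, and that $W_{w\lambda}=wW_\lambda w^{-1}$, $W_{\lambda^*}=W_\lambda^*$. Put
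$$\tilde X=\{(w,\lambda)\in W\times\Lambda;\ w^*=w^{-1},\ w\lambda^*=\lambda\}.$$

In [L1], $W$ is the Weyl group of a reductive group with character lattice $X$, and $w^*=w$. Given an integer $m$ and a field $K$ of characteristic $0$, one takes
$$\Lambda=\{\lambda\in(K/\mathbf Z)\otimes X;\ m^2\lambda=\lambda\},\qquad \lambda^*=-m\lambda .$$
The group $W_\lambda$ is generated by the reflections whose coroots vanish on $\lambda$. For $m=1$, the set $\tilde X$ consists of the involutions in $W\ltimes\Lambda$.

**0.2.** Let $\mathcal A$ be a commutative ring and let $v\in\mathcal A^\times$. An *$\mathbf H$-module*, or module over the extended Hecke algebra, is an $\mathcal A$-module $M=\bigoplus_\lambda M_\lambda$ with operators $\mathcal T_s$ $(s\in S)$ subject to the following conditions. They satisfy the braid relations, $\mathcal T_sM_\lambda\subset M_{s\lambda}$, and on $M_\lambda$ we have
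$$\mathcal T_s^2=1+(v^2-v^{-2})\mathcal T_s\ \text{ if }s\in W_\lambda,\qquad \mathcal T_s^2=1\ \text{ if }s\notin W_\lambda .$$

For $\xi=(w,\lambda)\in\tilde X$ put $s\star\xi=(sw,\lambda)$ if $s\in W_\lambda$ and $sw=ws^*$. Otherwise put $s\star\xi=(sws^*,s\lambda)$. This defines an involution of $\tilde X$.

A *system of coefficients* is a family $c_s(\xi)\in\mathcal A^\times$ such that $c_s(\xi)c_s(s\star\xi)=1$. Let $\mathbf M^c$ be the free $\mathcal A$-module with basis $\{a_\xi;\xi\in\tilde X\}$, where $a_{w,\lambda}$ has degree $\lambda$. For $s\notin W_\lambda$ define

(a) $\mathcal T_sa_\xi=c_s(\xi)a_{s\star\xi}$.

For $s\in W_\lambda$ define

(b) $\mathcal T_sa_\xi=c_s(\xi)a_{s\star\xi}$ if $sw\ne ws^*$, $|sw|>|w|$;

(c) $\mathcal T_sa_\xi=c_s(\xi)a_{s\star\xi}+(v^2-v^{-2})a_\xi$ if $sw\ne ws^*$, $|sw|<|w|$;

(d) $\mathcal T_sa_\xi=c_s(\xi)(v+v^{-1})a_{s\star\xi}+a_\xi$ if $sw=ws^*$, $|sw|>|w|$;

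(e) $\mathcal T_sa_\xi=c_s(\xi)(v-v^{-1})a_{s\star\xi}+(v^2-v^{-2}-1)a_\xi$ if $sw=ws^*$, $|sw|<|w|$.

The quadratic relations hold for every $c$. We call $c$ *admissible* if the braid relations hold too. Replacing $a_\xi$ by $f(\xi)a_\xi$, with $f(\xi)\in\mathcal A^\times$, multiplies $c_s(\xi)$ by $f(\xi)/f(s\star\xi)$. Two systems related in this way are *equivalent*.

**0.3.** When $\Lambda$ is a point, $W_\lambda=W$ and $c=1$, we obtain the module of Lusztig and Vogan [LV], extended to all Coxeter groups in [L2]. Lusztig [L1] gave three generalizations for Weyl groups, each of the shape 0.2 after rescaling.

- Theorem 0.4 of [L1] has $v^2=q$. It describes the functions on $U(F_{q^2})\backslash G(F_{q^2})/G(F_q)$ when $G$ is split and its simple coroots are embeddings. Its coefficients are roots of unity which depend on $q$, on $\lambda$, on an auxiliary integer and on a root system attached to $w$.
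- Theorem 0.6 of [L1] is presented as the generic form of that result. Its coefficients are signs.
- Theorem 0.9 of [L1] says that $c=1$ is admissible. It is proved combinatorially and is not compared with the other two.

We refer throughout to the arXiv text of [L1].

**0.4.** Let $q$ be a power of a prime $p$. We consider two cases.

(I) $G$ is any connected reductive group over $F_q$, with Frobenius map $\phi$, and $\Gamma=G(F_{q^2})$.

(II) $\Gamma$ is the split Kac–Moody group over $F_{q^2}$ attached to a root datum by Tits [T]. The map $\phi$ is the field automorphism $a\mapsto a^q$ composed with an automorphism of square $1$ of the based root datum.

Let $T,U,N\subset\Gamma$ be the groups of points of a $\phi$-stable maximal torus, of the unipotent part of a $\phi$-stable Borel subgroup containing it, and of the normalizer of that torus. In case (II) we take the standard ones. Then $W=N/T$ is a Coxeter group on which $\phi$ induces an involution $*$. Put
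$$g^\dagger=\phi(g)^{-1},\qquad\Lambda=\operatorname{Hom}(T,\mathbf C^\times),\qquad\lambda^*(t)=\lambda(t^\dagger).$$
In 1.2 we define $W_\lambda$ and, for $s\in S\cap W_\lambda$, a real number $v_{s,\lambda}>1$. We have $v_{s,\lambda}=\sqrt q$ in case (II) and whenever $G$ splits over $F_{q^2}$.

For $n\in N$ let $k_n$ be the characteristic function of $UnU$. These functions span the convolution algebra $\mathcal F$ of Yokonuma [Y], with unit $k_1$. It contains the idempotents $1_\lambda=|T|^{-1}\sum_{t\in T}\lambda(t)k_t$.

The group $\Gamma$ acts on $\mathcal Y=\{g\in\Gamma;\ g^\dagger=g\}$ by $x\cdot g=xgx^\dagger$. Hence $\mathcal F$ acts on the $U$-invariant functions on $\mathcal Y$ by
$$(k_nf)(g)=\sum_{x\in UnU/U}f(x^{-1}\cdot g).$$
Let $\mathcal F'$ be the span of the characteristic functions $\theta_n$ of the sets $\mathcal Y\cap UnU$. In case (I), Lang's theorem identifies $\mathcal F'$ with the functions on $U\backslash G(F_{q^2})/G(F_q)$, as in [L1, 2.1].

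**Theorem 0.5.** *In both cases $\mathcal F'$ is an $\mathcal F$-module, and the following hold.*

(a) *There are elements $\mathcal T_s\in\mathcal F$, supported on $TUsU$, which satisfy the braid relations and which generate $\mathcal F$ together with the $1_\lambda$.*

(b) *The space $\mathcal F'$ has a basis $\{a_{w,\lambda};(w,\lambda)\in\tilde X\}$, with $a_{w,\lambda}\in1_\lambda\mathcal F'$ supported on $TUwU$, on which the $\mathcal T_s$ act by 0.2(a)–(e) with $v=v_{s,\lambda}$ and with every $c_s(\xi)$ equal to $1$.*

The generators and the basis are given explicitly in 1.4 and 3.1. There is no restriction on $q$, on the isogeny type or on the $F_q$-form of $G$. For split $G$, the theorem identifies the module underlying [L1, Theorem 0.4] with that of [L1, Theorem 0.9] at $m=q$, $v=\sqrt q$, after a rescaling of the generators $\mathcal T_s1_\lambda$.

**0.6.** We return to the setting of 0.1 and 0.2. A *path* $\mathbf p=(\xi;s_1,\dots,s_k)$ has vertices $\xi_0=\xi=(w,\lambda)$ and $\xi_i=s_i\star\xi_{i-1}$. Its *word* is $s_k\cdots s_1\in W$ and its *weight* is $c(\mathbf p)=\prod_ic_{s_i}(\xi_{i-1})$. It is a *loop* if $\xi_k=\xi$. A loop is *neutral* if its word lies in $W_\lambda$.

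The *block* of $(w,\lambda)$ is $\mathfrak b=\tilde X\cap(W_\lambda w\times\{\lambda\})$. The action $x(w,\lambda)=(xw(x^*)^{-1},x\lambda)$ of $W$ on $\tilde X$ permutes the blocks. The stabilizer of $\mathfrak b$ contains $W_\lambda$ as a normal subgroup. Let $\Omega_{\mathfrak b}$ be the quotient.

**Theorem 0.7.** (a) *The system $c=1$ is admissible.*

*In (b) and (c) assume that $v^4-1$ is not a zero divisor in $\mathcal A$.*

(b) *The following conditions on a system $c$ are equivalent:*

- (i) *$c$ is admissible;*
- (ii) *every neutral loop has weight $1$;*
- (iii) *for all $s\ne t$ in $S$ with $st$ of finite order, every neutral loop with letters in $\{s,t\}$ has weight $1$.*

(c) *The equivalence classes of admissible systems are in bijection with $\prod_{\mathfrak b}\operatorname{Hom}(\Omega_{\mathfrak b},\mathcal A^\times)$, where $\mathfrak b$ runs through representatives of the $W$-orbits of blocks.*

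In particular, if each $W_\lambda$ is the full stabilizer of $\lambda$, there is only one class.

The hypothesis on $v$ cannot be dropped. Take $W=W_\lambda$ of type $A_1\times A_1$, with $s^*=t$, $\Lambda$ a point and $v=1\in\mathbf C$. Then $c_s=1$, $c_t=-1$ satisfies (i) but not (ii).

**0.8.** Define $c^-_s(w,\lambda)=-1$ if $s\notin W_\lambda$, $sw=ws^*$ and $|sw|<|w|$. In all other cases put $c^-_s(w,\lambda)=1$. For Weyl groups without double bonds, this is the system in [L1, Theorem 0.6].

**Theorem 0.9.** *Let $\mathcal A=\mathbf C(v)$.*

(a) *The system $c^-$ fails to be admissible if and only if there exist $(w,\lambda)\in\tilde X$ and a finite standard parabolic subgroup $W_J$ of rank two such that $wW_J^*w^{-1}=W_J$, and $W_J\cap W_\lambda$ has order divisible by $4$ and even index in $W_J$.*

(b) *Under the hypotheses of [L1, Theorem 0.6], the operators defined there satisfy the braid relations if and only if $W$ has no factor of type $B_n$, $C_n$ $(n\ge2)$ or $F_4$.*

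Thus that theorem needs a correction; the cause is explained in 6.4. By Theorem 0.5, the generic module that corresponds to the finite groups is $\mathbf M^1$. In §7 we extend the bar operator and the canonical basis, constructed in [L1, §7] for $c=1$, to all admissible systems with constant coefficients.

**0.10.** Several ingredients come from earlier work. The lifting of involutions in 1.1 is Adrian's [A]; it replaces the lifting used in [L1]. Normalizing Yokonuma's generators by Gauss sums is a known device, see [KL], [J]. The parameters in 1.2 are those of Howlett and Kilmoyer [HK]. Section 2 follows the rank one strategy of [L1, §2], and the reduction to $W_\lambda$ in §4 follows [L1, §§5, 6] and [L3, 1.4].

Marberg [M] classified certain uniform module structures on twisted involutions for ordinary Hecke algebras. Monodromy sets for general Coxeter groups appear in [Sa]. Dagan [Da] computes monodromic Hecke modules in a different situation, that of algebraic involutions of groups with connected centre.

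**0.11.** *Notation.* Let $V$ be the geometric representation of $W$, with roots $R\supset R^+$. We write $\alpha_\sigma$ for the positive root of a reflection $\sigma$, and $s_\alpha$ for the reflection in $\alpha$. The involution $*$ acts on $V$ by $\alpha_s^*=\alpha_{s^*}$. Put $R(w)=\{\alpha\in R^+;\ w^{-1}\alpha<0\}$.

We often use the following standard fact: if $w^*=w^{-1}$ and $sw\ne ws^*$, then $|sws^*|-|w|=2(|sw|-|w|)$.

## 1. Generators of the algebra $\mathcal F$

**1.1.** Sections 1–3 use the setting of 0.4. For the structure theory of $\Gamma$, see [C, Ch. 1, 2], [T] and [AB, Ch. 8].

Put $\Phi=\phi^2$. In case (I) the roots of $G$ are called *absolute roots*, and $W$ is the $\Phi$-fixed subgroup of the absolute Weyl group. In case (II) the absolute roots are the real roots, and $\Phi$ fixes each of them. In both cases $T$ is the group of $\Phi$-fixed points of a torus with Frobenius map $\phi$.

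Take a pinning with $\phi(x_{\pm\beta}(a))=x_{\pm\phi\beta}(a^q)$ for the absolute simple roots $\beta$. Choose $\zeta\in F_{q^2}$ with $\zeta^{q-1}=-1$, and replace $x_{\pm\beta}(a)$ by $x_{\pm\beta}(\zeta^{\pm1}a)$. The new pinning satisfies

(a) $\phi(x_{\pm\beta}(a))=x_{\pm\phi\beta}(-a^q)$.

Let $w\mapsto\dot w$ be its Tits section, formed from the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By (a), $\phi$ takes the lift of an absolute simple reflection to the inverse of another such lift. Hence $\dot w\in N$ for $w\in W$, and

(b) $\dot w^\dagger$ is the lift of $(w^*)^{-1}$, and $\dot w\dot w'$ is the lift of $ww'$ if $|ww'|=|w|+|w'|$.

We also have the standard property

(c) $\dot wx_{\pm\beta}(a)\dot w^{-1}=x_{\pm w\beta}(a)$ if $\beta$ and $w\beta$ are absolute simple roots.

Indeed, (c) holds up to replacing $a$ by $-a$, with a sign that depends only on $w$, $\beta$ and the Cartan matrix. The relation $\dot w\dot s_\beta=\dot s_{w\beta}\dot w$, read in the simply connected group in characteristic $0$, excludes the minus sign.

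**1.2.** Each $\alpha\in R$ determines a $\Phi$-orbit $I_\alpha$ of absolute roots. For a simple root it is the corresponding orbit of absolute simple roots. In general $I_{w\alpha}=wI_\alpha$, $I_{-\alpha}=-I_\alpha$ and $I_{\alpha^*}=\phi I_\alpha$. With $\alpha$ understood, write
$$d=|I_\alpha|,\quad r=q^d,\quad E=F_{r^2},\quad F=F_r,\quad\bar a=a^r .$$
Choose $\epsilon\in E^\times$ with $\bar\epsilon=-\epsilon$.

The rank one subgroup attached to $\alpha$ is an image of $SL_2(E)$ or of $SU_3(E/F)$. We call $\alpha$ *linear* or *unitary* accordingly. For a unitary root $d$ is even.

Choose $\beta\in I_\alpha$ and put
$$h_\alpha(a)=\prod_{i=0}^{d-1}\Phi^i(\check\beta(a))\in T\quad(a\in E^\times),\qquad\chi_{\alpha,\lambda}=\lambda\circ h_\alpha .$$
Up to automorphisms of $E$, the character $\chi_{\alpha,\lambda}$ is independent of $\beta$ and satisfies

(a) $\chi_{w\alpha,w\lambda}=\chi_{\alpha,\lambda}=\chi_{-\alpha,\lambda}^{-1}=\chi_{-\alpha^*,\lambda^*}$.

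Write $\chi=\chi_{\alpha,\lambda}$. We call $\alpha$ *integral* for $\lambda$ in the following three cases, and attach to it a positive number $v_{s_\alpha,\lambda}$:

- $\alpha$ is linear and $\chi=1$; then $v_{s_\alpha,\lambda}^4=r^2$;
- $\alpha$ is unitary and $\chi=1$; then $v_{s_\alpha,\lambda}^4=r^3$;
- $\alpha$ is unitary, $\chi\ne1$ and $\chi|_{F^\times}=1$; then $v_{s_\alpha,\lambda}^4=r$.

Let $W_\lambda$ be generated by the reflections in the integral roots. It fixes $\lambda$, because $t^{-1}s_\alpha(t)$ lies in $h_\alpha(E^\times)$ for linear $\alpha$ and in $h_\alpha(F^\times)$ for unitary $\alpha$. Hence $W_\lambda$ permutes the integral roots. By [Dy, §3], it then contains no reflections other than those in integral roots. The conditions of 0.1 follow from (a).

**1.3.** Fix a nontrivial additive character $\psi$ of $F_p$. For a nontrivial multiplicative character $\chi$ of a finite extension $k$ of $F_p$, let
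$$g(\chi)=\sum_{a\in k^\times}\chi(a)\psi(\operatorname{Tr}a).$$
This sum is unchanged if $\chi$ is composed with an automorphism of $k$. We need three identities:

(a) $g(\chi)g(\chi^{-1})=\chi(-1)|k|$;

(b) $g(\chi)=-g(\chi_0)^2$ if $k=E$ and $\chi(a)=\chi_0(a\bar a)$ for a character $\chi_0$ of $F^\times$;

(c) $g(\chi)=r\chi(\epsilon)$ if $k=E$ and $\chi|_{F^\times}=1$.

The first is elementary, and the second is the Hasse–Davenport relation [IR, Ch. 11]. For (c), note that the coset $aF^\times$ contributes $(r-1)\chi(a)$ if $a+\bar a=0$ and $-\chi(a)$ otherwise. In (c) we have $\chi(\epsilon)=\pm1$.

**1.4.** Let $\chi=\chi_{\alpha,\lambda}$. For linear $\alpha$ put $\gamma(\alpha,\lambda)=r$ if $\chi=1$, and $\gamma(\alpha,\lambda)=g(\chi)$ otherwise. For unitary $\alpha$ put $\gamma(\alpha,\lambda)=-\chi(\epsilon)r^{3/2}$ in the third case of 1.2, and $\gamma(\alpha,\lambda)=r^{3/2}$ otherwise. Define
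$$\mathcal T_w=\sum_{\lambda\in\Lambda}\ \prod_{\alpha\in R(w)}\gamma(\alpha,\lambda)^{-1}\,1_\lambda k_{\dot w}.$$

**Lemma 1.5.** *The $\mathcal T_w1_\lambda$ form a basis of $\mathcal F$. The $\mathcal T_s$ satisfy the braid relations, and the quadratic relations of 0.2 with $v=v_{s,\lambda}$.*

The Bruhat decomposition gives $k_nk_{n'}=k_{nn'}$ whenever lengths add. Hence $k_t1_\lambda=\lambda(t)^{-1}1_\lambda$ and $k_{\dot w}1_\lambda=1_{w\lambda}k_{\dot w}$, and the first assertion follows.

If $|ww'|=|w|+|w'|$, then $R(ww')=R(w)\sqcup wR(w')$. By 1.1(b) and 1.2(a) we get $\mathcal T_w\mathcal T_{w'}=\mathcal T_{ww'}$. This gives the braid relations.

Let $U_s\subset U$ be the root subgroup of $\alpha_s$. Write $h=h_{\alpha_s}$ and $\chi=\lambda\circ h$. We have
$$k_{\dot s}^2=|U_s|\,k_{\dot s^2}+\sum_{u\in U_s-\{1\}}k_{n(u)},\qquad\text{where }\dot su\dot s\in Un(u)U .$$

In the linear case $\dot s^2=h(-1)$, and the $n(u)$ are the elements $\dot sh(b)$, $b\in E^\times$. Thus
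$$k_{\dot s}^21_\lambda=r^2\chi(-1)1_\lambda+\delta_{\chi,1}(r^2-1)k_{\dot s}1_\lambda .$$

In the unitary case $\dot s$ is the image of the antidiagonal matrix with entries $1,-1,1$, so $\dot s^2=1$. The group $U_s$ consists of the unitriangular matrices with superdiagonal $a,\bar a$ and corner entry $b$, where $b+\bar b=a\bar a$. Here $n(u)=\dot sh(b)$. A given $b\ne0$ occurs once if $b\in\epsilon F^\times$, and $r+1$ times otherwise. Thus
$$k_{\dot s}^21_\lambda=r^31_\lambda+\mu\, k_{\dot s}1_\lambda ,$$
where $\mu=r^3-1$ in the second case of 1.2, $\mu=-\chi(\epsilon)(r^2-r)$ in the third, and $\mu=0$ otherwise.

In either case, division by $\gamma(\alpha_s,\lambda)\gamma(\alpha_s,s\lambda)$ gives the quadratic relation, in view of 1.2(a) and 1.3(a). ∎

## 2. The $\mathcal F$-module $\mathcal F'$ in rank one

**2.1.** The set $\mathcal Y\cap UnU$ is nonempty exactly when $n^\dagger=n$. The image $w$ of such an $n$ satisfies $w^*=w^{-1}$. Conversely, if $w^*=w^{-1}$, then $\dot w\in\mathcal Y$ by 1.1(b), and $\phi_w=\operatorname{Ad}(\dot w)\circ\phi$ has square $\Phi$.

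For $t\in T$ we have $t\dot w\in\mathcal Y$ if and only if $t\phi_w(t)=1$. Also $t\cdot\dot w=t\phi_w(t)^{-1}\dot w$. By Lang's theorem, $T$ acts transitively on $\mathcal Y\cap T\dot w$, with stabilizer $\{t\phi_w(t);\ t\in T\}$. A character $\lambda$ is trivial on this stabilizer if and only if $w\lambda^*=\lambda$.

Therefore $\mathcal F'$ has a basis $\{b_{w,\lambda};(w,\lambda)\in\tilde X\}$, where $b_{w,\lambda}$ is supported on $TUwU$ and
$$b_{w,\lambda}(t\cdot\dot w)=\lambda(t).$$
We have $1_\lambda b_{w,\lambda}=b_{w,\lambda}$.

**Lemma 2.2.** *Let $(y,\lambda)\in\tilde X$ with $sy\ne ys^*$ and $|sy|>|y|$. Then $k_{\dot s}b_{y,\lambda}=b_{sys^*,s\lambda}$.*

Let $n\in\mathcal Y\cap T\dot y$ and $g\in\mathcal Y$. Consider the pairs $(xU,x'U)$ of points of $U\dot sU/U$ with $g\in xUnUx'^\dagger$. Since $|sys^*|=|y|+2$, there is one such pair if $g\in U(\dot s\cdot n)U$, and none otherwise. Applying $\dagger$ interchanges the two entries of a pair, so the unique pair has equal entries. Hence $k_{\dot s}\theta_n=\theta_{\dot s\cdot n}$. By 1.1(b), $\dot s\cdot\dot y$ is the lift of $sys^*$, and the formula follows. ∎

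**2.3.** Now suppose that $y^*=y^{-1}$, $sy=ys^*$ and $|sy|>|y|$. Then $y\alpha_s^*=\alpha_s$. So $y\phi$ permutes $I_{\alpha_s}$, and its square $\Phi$ does so transitively. Hence $y\phi$ is a cycle of odd length $d$, and $\alpha_s$ is linear.

Let $j:SL_2(E)\to\Gamma$ take the elementary matrices to $\prod_{i<d}\Phi^i(x_{\pm\beta}(a))$, where $\beta\in I_{\alpha_s}$. This map need not be injective. On $\Gamma$ we have $\phi_y=\phi_y^d$, and 1.1(a),(c) give $\phi_y^d(x_{\pm\beta}(a))=x_{\pm\beta}(-\bar a)$. It follows that
$$j(A)\cdot(j(C)\dot y)=j(ACA^\ddagger)\dot y,\qquad\text{where }\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}^{\ddagger}=\begin{pmatrix}\bar a_4&\bar a_2\\\bar a_3&\bar a_1\end{pmatrix}.\tag{a}$$

Let $L_sV_s$ be the Levi decomposition of the standard parabolic subgroup of type $s$, so that $U=U_sV_s$. Since $\dot yL_{s^*}\dot y^{-1}=L_s$, the union of the Bruhat cells of $y$ and $sy$ is $Z=V_sL_s\dot yV_{s^*}$. We claim:

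(b) *If $f\in\mathcal F'$ is supported on $Z$, then $k_{\dot s}f$ lies in $\mathcal F'$ and is supported on $Z$.*

The set $V_s\,\dot yV_{s^*}\dot y^{-1}$ is stable under conjugation by $L_s$. If it contains $l\in L_s$, then $l\dot y\in U\dot yU$, which forces $l\in U_s$. The same applies to $\dot sl\dot s^{-1}$, so $l=1$.

Thus there is a well defined map $\pi:Z\to L_s\dot y$ sending $V_sl\dot yV_{s^*}$ to $l\dot y$. It commutes with $\dagger$ and with the action of $L_s$, and it preserves each double coset $UnU$. Therefore $f\circ\pi=f$ on $\mathcal Y\cap Z$. Since
$$(k_{\dot s}f)(g)=\sum_{u\in U_s}f(\dot s^{-1}u\cdot g),$$
the function $k_{\dot s}f$ has the same property.

It remains to see that every $g\in\mathcal Y\cap L_s\dot y$ lies in the $U_s$-orbit of an element of $N$. In the cell of $sy$ we have $g=unu'^\dagger$ with unique $u,u'\in U_s$ and $n\in N$. The equation $g^\dagger=g$ then gives $u=u'$.

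In the cell of $y$, we may assume by 2.1 that $g=j\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\dot y$. Then $a=\bar a$, so $a=e+\bar e$ for some $e\in E$. By (a), $g=j\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)\cdot\dot y$. This establishes (b).

**Lemma 2.4.** *In the situation of 2.3 let $\chi=\chi_{\alpha_s,\lambda}$.*

(a) *If $(y,\lambda)\in\tilde X$, then $\chi|_{F^\times}=1$, and*
$$k_{\dot s}b_{y,\lambda}=\begin{cases}r\,b_{y,\lambda}+(r+1)b_{sy,\lambda}&\text{if }\chi=1,\\ r\chi(\epsilon)\,b_{y,s\lambda}&\text{if }\chi\ne1.\end{cases}$$

(b) *If $(sy,\lambda)\in\tilde X$, then $\chi(e)=\chi_0(e\bar e)$ for a character $\chi_0$ of $F^\times$, and*
$$k_{\dot s}b_{sy,\lambda}=\begin{cases}(r^2-r)b_{y,\lambda}+(r^2-r-1)b_{sy,\lambda}&\text{if }\chi=1,\\ -r\chi_0(-1)\,b_{sy,s\lambda}&\text{if }\chi\ne1.\end{cases}$$

Write $h=h_{\alpha_s}$. By 2.3(a),
$$h(e)\cdot\dot y=h(e/\bar e)\dot y,\qquad h(e)\cdot\dot s\dot y=h(e\bar e)\dot s\dot y .$$
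This gives the assertions on $\chi$. In case (a) write $\chi(e)=\chi_1(e/\bar e)$, where $\chi_1$ is a character of the group of elements of norm $1$. Note that $\chi_1(-1)=\chi(\epsilon)$.

Let $C$ have first column $(a_1,a_3)$, and suppose that $j(C)\dot y\in\mathcal Y$. If $a_3=0$ and $a_1\bar a_1=1$, then $b_{y,\lambda}$ takes the value $\chi_1(a_1)$ at this point and $b_{sy,\lambda}$ vanishes. If $a_3\in F^\times$, then $b_{y,\lambda}$ vanishes and $b_{sy,\lambda}$ takes the value $\chi_0(-a_3)^{-1}$.

The functions to be computed lie in $1_{s\lambda}\mathcal F'$ by 2.3(b), so it suffices to evaluate them at $\dot y$ and $\dot s\dot y$. The elements $\dot s^{-1}u$ are the $j\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$, $a\in E$. By 2.3(a), they move $\dot y$ and $\dot s\dot y$ respectively to
$$j\begin{pmatrix}-1&0\\a+\bar a&-1\end{pmatrix}\dot y,\qquad j\begin{pmatrix}\bar a&-1\\1-a\bar a&a\end{pmatrix}\dot y .$$
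The fibres of the trace have $r$ elements, and the fibres of the norm over $F^\times$ have $r+1$. Summing over $a$, we find
$$(k_{\dot s}b_{y,\lambda})(\dot y)=r\chi_1(-1),\qquad(k_{\dot s}b_{y,\lambda})(\dot s\dot y)=\sum_{a\bar a=1}\chi_1(\bar a),$$
$$(k_{\dot s}b_{sy,\lambda})(\dot y)=r\sum_{x\in F^\times}\chi_0(x),\qquad(k_{\dot s}b_{sy,\lambda})(\dot s\dot y)=(r+1)\sum_{x\in F^\times}\chi_0(x)-r\chi_0(-1).$$
These are the required values. ∎

## 3. Proof of Theorem 0.5

**3.1.** Let $(w,\lambda)\in\tilde X$. The map $\tau_w(\alpha)=-w\alpha^*$ is an involution of $R(w)$. By 1.2(a), it preserves the function $\gamma(\cdot,\lambda)$.

Suppose that $\tau_w\alpha=\alpha$. Then $-w\phi$ permutes $I_\alpha$ and has square $\Phi$. As in 2.3, $d$ is odd, $\alpha$ is linear, and $\phi_w(h_\alpha(a))=h_\alpha(\bar a)^{-1}$. Since $\lambda(t\phi_w(t))=1$, we get $\chi_{\alpha,\lambda}(a)=\chi_0(a\bar a)$ for a character $\chi_0$ of $F^\times$. Put
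$$\gamma_0(\alpha,\lambda)=\sqrt r\ \text{ if }\chi_0=1,\qquad\gamma_0(\alpha,\lambda)=\sqrt{-1}\,g(\chi_0)\ \text{ if }\chi_0\ne1 .$$
This number depends only on $\chi_{\alpha,\lambda}$. The Hasse–Davenport relation says that

(a) $\gamma_0(\alpha,\lambda)^2=\gamma(\alpha,\lambda)$.

Let $\rho(w,\lambda)$ be the product, over the orbits of $\tau_w$ on $R(w)$, of $\gamma(\alpha,\lambda)$ for an orbit $\{\alpha,\tau_w\alpha\}$ of size two and of $\gamma_0(\alpha,\lambda)$ for an orbit $\{\alpha\}$. The required basis is
$$a_{w,\lambda}=\rho(w,\lambda)^{-1}b_{w,\lambda}.$$
In the verification we use that $\mathcal T_s$ acts in degree $\lambda$ as $\gamma(\alpha_s,s\lambda)^{-1}k_{\dot s}$.

**3.2.** Let $y,s,\lambda$ be as in Lemma 2.2, and put $w=sys^*$. Then
$$R(w)=sR(y)\sqcup\{\alpha_s,\tau_w\alpha_s\},\qquad\tau_w=s\tau_ys .$$
Hence $\rho(w,s\lambda)=\gamma(\alpha_s,s\lambda)\rho(y,\lambda)$, and Lemma 2.2 gives $\mathcal T_sa_{y,\lambda}=a_{w,s\lambda}$. The quadratic relation then gives the formula for $\mathcal T_sa_{w,s\lambda}$. This settles all cases of 0.2 in which $sw\ne ws^*$.

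**3.3.** Let $y,s$ be as in 2.3. Then $sR(y)=R(y)$ and $R(sy)=R(y)\sqcup\{\alpha_s\}$. Moreover $\tau_{sy}=s\tau_y=\tau_ys$, and $\tau_{sy}$ fixes $\alpha_s$. Write $\chi=\chi_{\alpha_s,\lambda}$, and assume first that $\chi\ne1$.

If $(y,\lambda)\in\tilde X$, then $\rho(y,s\lambda)=\rho(y,\lambda)$. Also $\gamma(\alpha_s,s\lambda)=r\chi(\epsilon)$ by 1.3(c). So Lemma 2.4(a) gives $\mathcal T_sa_{y,\lambda}=a_{y,s\lambda}$.

If $(sy,\lambda)\in\tilde X$, then $\rho(sy,s\lambda)/\rho(sy,\lambda)=g(\chi_0^{-1})/g(\chi_0)$. By Lemma 2.4(b) and 1.3(a),(b),
$$\mathcal T_sa_{sy,\lambda}=\frac{-r\chi_0(-1)}{-g(\chi_0^{-1})^2}\cdot\frac{g(\chi_0^{-1})}{g(\chi_0)}\,a_{sy,s\lambda}=a_{sy,s\lambda}.$$
Thus 0.2(a) holds.

**3.4.** Finally let $\chi=1$. Then $s\lambda=\lambda$, and $(y,\lambda)$ belongs to $\tilde X$ if and only if $(sy,\lambda)$ does. Assuming that they do, we claim that

(a) $\rho(sy,\lambda)=\sqrt r\,\rho(y,\lambda)$.

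Let $O$ be an orbit of the group $\langle s,\tau_y\rangle$ on $R(y)$. The function $\gamma(\cdot,\lambda)$ has a constant value $\gamma$ on $O$. We compare the contributions of $O$ to $\rho(y,\lambda)$ and to $\rho(sy,\lambda)$.

If $|O|=1$, both are $\gamma_0$. If $|O|=4$, both are $\gamma^2$. If $|O|=2$, each of $\tau_y,\tau_{sy}$ either interchanges the two points or fixes both. In the first case it contributes $\gamma$. In the second case $s$ interchanges the points, so they have the same $\gamma_0$, and the contribution is again $\gamma$ by 3.1(a). The remaining root $\alpha_s$ of $R(sy)$ contributes $\sqrt r$, and (a) follows.

Since $\mathcal T_s$ acts here as $r^{-1}k_{\dot s}$, Lemma 2.4 and (a) give 0.2(d),(e) with $v=\sqrt r$ and $c=1$. All the formulas are now verified. They show that $\mathcal F'$ is stable under $\mathcal F$, and together with Lemma 1.5 they give Theorem 0.5. ∎

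## 4. The module $\mathbf M^1$ for a Coxeter group

**4.1.** From now on the setting is that of 0.1 and 0.2. Put $R_\lambda=\{\alpha\in R;\ s_\alpha\in W_\lambda\}$ and $R_\lambda^+=R_\lambda\cap R^+$. Call $z\in W$ *$\lambda$-minimal* if $zR_\lambda^+\subset R^+$. Let $S_\lambda$ be the set of reflections in $W_\lambda$ which make exactly one root of $R_\lambda^+$ negative. We use the following results of Dyer [Dy, §3].

- $(W_\lambda,S_\lambda)$ is a Coxeter system.
- For its length function, and for $\sigma\in S_\lambda$, we have $|\sigma u|_\lambda>|u|_\lambda$ if and only if $u^{-1}\alpha_\sigma>0$.
- Each coset $xW_\lambda$ contains exactly one $\lambda$-minimal element.

If $z$ is $\lambda$-minimal, then $zR_\lambda^+=R_{z\lambda}^+$ and $zS_\lambda z^{-1}=S_{z\lambda}$. An element of $S$ lies in $S_\lambda$ if it lies in $W_\lambda$, and is $\lambda$-minimal otherwise. We also need:

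(a) *For $\sigma\in S_\lambda$ there are $t_1,\dots,t_k,s\in S$ such that $t_i\notin W_{t_{i-1}\cdots t_1\lambda}$ for all $i$, and $\sigma=z^{-1}sz$ with $z=t_k\cdots t_1$.*

If $\sigma\notin S$, choose $t_1\in S$ with $|t_1\sigma t_1|=|\sigma|-2$. Then $\sigma\alpha_{t_1}<0$ and $\alpha_{t_1}\ne\alpha_\sigma$, so $t_1\notin W_\lambda$. Now apply induction to $t_1\sigma t_1\in S_{t_1\lambda}$. Note that the resulting $z$ is $\lambda$-minimal.

**4.2.** Let $(w,\lambda)\in\tilde X$. Since $W_\lambda w=wW_{\lambda^*}$, we can write $w=uz$ with $u\in W_\lambda$ and $z$ a $\lambda^*$-minimal element. Then $\iota(x)=zx^*z^{-1}$ is an automorphism of $(W_\lambda,S_\lambda)$.

We have $1=ww^*=u\iota(u)zz^*$, and $zz^*$ is $\lambda$-minimal. Hence $zz^*=1$ and $\iota^2=1$. The block of $(w,\lambda)$ is therefore
$$\{(uz,\lambda);\ u\in W_\lambda,\ \iota(u)=u^{-1}\}.$$
We call $(z,\lambda)$ its *minimal element*.

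For $\sigma\in S_\lambda$ define $\sigma\star\xi$ as in 0.2. Define an operator $\mathcal T^0_\sigma$ on $\mathbf M^1_\lambda$ by 0.2(b)–(e) with $c=1$, reading $\sigma$ for $s$ and $w^{-1}\alpha_\sigma>0$ for $|sw|>|w|$.

The condition $\sigma w=w\sigma^*$ means that $\sigma u=u\iota(\sigma)$. The condition $w^{-1}\alpha_\sigma>0$ means that $|\sigma u|_\lambda>|u|_\lambda$. Thus each block carries the operators of the involution module of $(W_\lambda,S_\lambda,\iota)$. They satisfy the braid relations by [L2, Theorem 0.1]. (Our generators and basis vectors are those of [L2] multiplied by $v^{-2}$ and $v^{-|u|_\lambda}$. If $S_\lambda$ is infinite, apply [L2] to its finite $\iota$-stable subsets.)

So $\mathcal T^0_u$ is defined for all $u\in W_\lambda$. By induction on $|u|_\lambda$, the operations $\sigma\star$ connect every element of a block to its minimal element.

**4.3.** For a $\lambda$-minimal $z$, define $[z]:\mathbf M^1_\lambda\to\mathbf M^1_{z\lambda}$ by $a_\xi\mapsto a_{z\xi}$. Since $z^*$ is $\lambda^*$-minimal, the definitions give $[z]\mathcal T^0_\sigma=\mathcal T^0_{z\sigma z^{-1}}[z]$. We claim:

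(a) *Let $x=s_k\cdots s_1$ be a reduced expression. Write $x=zu$, where $z$ is $\lambda$-minimal and $u\in W_\lambda$. Then $\mathcal T_{s_k}\cdots\mathcal T_{s_1}=[z]\mathcal T^0_u$ on $\mathbf M^1_\lambda$.*

Assume this for $x$, and let $|sx|>|x|$. If $s\notin W_{x\lambda}$, then $sz$ is $\lambda$-minimal and $\mathcal T_s[z]=[sz]$. If $s\in W_{x\lambda}$, then $\sigma=z^{-1}sz\in S_\lambda$ and $u^{-1}\alpha_\sigma=x^{-1}\alpha_s>0$. In that case $\mathcal T_s[z]\mathcal T^0_u=[z]\mathcal T^0_{\sigma u}$. So (a) follows by induction.

The right side of (a) does not depend on the reduced expression, and we obtain Theorem 0.7(a).

**4.4.** Let $M$ be any $\mathbf H$-module, and define $\mathcal T_x$ for $x\in W$ by reduced expressions. Let $t\in S$. By the quadratic relation, on $M_\lambda$ we have $\mathcal T_t\mathcal T_x=\mathcal T_{tx}$ if $t\notin W_{x\lambda}$, and $\mathcal T_x\mathcal T_t=\mathcal T_{xt}$ if $t\notin W_\lambda$. For $\sigma\in S_\lambda$, with the notation of 4.1(a), it follows that on $M_\lambda$:

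(a) $\mathcal T_t\mathcal T_\sigma=\mathcal T_{t\sigma t}\mathcal T_t$ if $t\notin W_\lambda$;

(b) $\mathcal T_\sigma=\mathcal T_{t_1}\cdots\mathcal T_{t_k}\mathcal T_s\mathcal T_{t_k}\cdots\mathcal T_{t_1}$.

If $u\in W_\lambda$ and $u^{-1}\alpha_\sigma>0$, then $|szu|>|zu|$. Hence
$$\mathcal T_z\mathcal T_\sigma\mathcal T_u=\mathcal T_s\mathcal T_{zu}=\mathcal T_{z\sigma u}=\mathcal T_z\mathcal T_{\sigma u}$$
on $M_\lambda$. Cancelling $\mathcal T_z$, we conclude:

(c) *The operators $\mathcal T_\sigma$ $(\sigma\in S_\lambda)$ on $M_\lambda$ satisfy the braid relations of $W_\lambda$.*

## 5. Proof of Theorem 0.7

**5.1.** In 0.7(b), condition (ii) clearly implies (iii). We show that (iii) implies (i).

Let $s_m\cdots s_1$ be either reduced expression for the longest element $w_J$ of a finite group $W_J$, $J=\{s,t\}$. Expand $\mathcal T_{s_m}\cdots\mathcal T_{s_1}a_\xi$ by choosing at each step the diagonal or the off-diagonal term. The off-diagonal steps form a path $\mathbf p$. The resulting term is $c(\mathbf p)$ times the corresponding term for $c=1$.

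Let $\lambda$ be the degree of $a_\xi$. A diagonal step at $s_i$ requires $s_i\in W_{s_{i-1}\cdots s_1\lambda}$. So the word of $\mathbf p$ lies in $w_JW_\lambda$. Take two such paths with the same endpoint $\eta$, arising from either reduced expression. One followed by the reverse of the other is a neutral loop, so by (iii) they have the same weight.

Thus the coefficient of $a_\eta$ on both sides of the braid relation is the coefficient for $c=1$ multiplied by one and the same unit. Now (i) follows from 0.7(a).

For the rest of this section, $v^4-1$ is not a zero divisor. Then neither is $v\pm v^{-1}$.

**Lemma 5.2.** *If $\Lambda$ is a point and $W_\lambda=W$, every admissible system is equivalent to $1$.*

We omit $\lambda$ from the notation. We construct units $f(w)$ with $f(s\star w)=c_s(w)f(w)$ by induction on length, starting from $f(1)=1$. Each left descent of $w$ prescribes a value of $f(w)$, and we must compare the values prescribed by two descents $s\ne t$. Put $J=\{s,t\}$. Then $W_J$ is finite, of order $2m$ say.

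The involutions $s\star$ and $t\star$ have no fixed points. So the orbit of $w$ under them is a circuit of some even length $n$ inside $W_JwW_J^*$.

Start from $w$ in either direction, and continue as long as the length decreases. We stop at a twisted involution with no left descent in $J$, hence with no right descent in $J^*$. This is the minimal element $y$ of the double coset. So the two descending arcs make up the whole circuit. By the induction hypothesis, it suffices to show that the weight $h$ of the circuit is $1$.

We have $|w|-|y|\ge m$, and each step changes the length by at most $2$. Hence $n\ge m$, and if $n=m$ every step changes the length by $2$.

Unroll the circuit as $w_j$ $(j\in\mathbf Z)$, with $w_{j+1}=s\star w_j$ for even $j$ and $w_{j+1}=t\star w_j$ for odd $j$. Let $\tilde M$ be the free module with basis $\tilde a_j$, with operators $\mathcal T_s,\mathcal T_t$ given along this infinite line by 0.2(b)–(e) with $c=1$. There are two maps from $\tilde M$ commuting with these operators:

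- the map to $\mathbf M^1$ given by $\tilde a_j\mapsto a_{w_j}$;
- a map to $\mathbf M^c$ given by $\tilde a_j\mapsto a_j$, where $a_j$ is a suitable unit multiple of $a_{w_j}$ and $a_{j+n}=ha_j$.

Both maps kill the element
$$(\cdots\mathcal T_t\mathcal T_s-\cdots\mathcal T_s\mathcal T_t)\,\tilde a_0=\sum_jd_j\tilde a_j ,$$
where each product has $m$ factors. Here $d_j=0$ for $|j|>m$.

Suppose that $n>m$. The indices congruent to $m$ modulo $n$ give
$$d_m+d_{m-n}=0=hd_m+d_{m-n}.$$
The element $d_m$ is a product of factors $1$ and $v\pm v^{-1}$, so $h=1$.

Suppose that $n=m$. The indices congruent to $-1$ give in the same way $(h-1)d_{m-1}=0$. To reach $\tilde a_{m-1}$ we need $m-1$ forward steps and one diagonal step. The diagonal step must come last in the first product and first in the second. So $d_{m-1}$ is the difference of the diagonal entries of $\mathcal T_t$ at $w_{m-1}=t\star w_0$ and at $w_0$. This difference is $\pm(v^2-v^{-2})$, and again $h=1$. ∎

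**5.3.** We show that (i) implies (ii). Let $c$ be admissible. For $\xi$ of degree $\lambda$ and $\sigma\in S_\lambda$, consider the path $(\xi;t_1,\dots,t_k,s,t_k,\dots,t_1)$ given by 4.1(a). It ends at $\sigma\star\xi$ and has word $\sigma$. By 4.2 it follows that

(a) *any two elements of a block of degree $\lambda$ are joined by a path with word in $W_\lambda$.*

Let $c_\sigma(\xi)$ be the weight of the path just described. By 4.4(b), $\mathcal T_\sigma$ is given on $\mathbf M^c_\lambda$ by the formulas for $\mathcal T_\sigma^0$ with the coefficients $c_\sigma(\xi)$ inserted. By 4.4(c), Lemma 5.2 applies to each block. Rescaling does not change the weights of loops, so we may assume that all $c_\sigma(\xi)$ equal $1$.

For $t\in S$ outside $W_\lambda$, the relation 4.4(a) now gives $c_t(\sigma\star\xi)=c_t(\xi)$. Hence

(b) *for every $s\in S$, the coefficient $c_s(\xi)$ depends only on the block $\mathfrak b$ of $\xi$.*

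Denote it by $c_s(\mathfrak b)$. On the span of $\mathfrak b$, the operator $\mathcal T_s$ is $c_s(\mathfrak b)$ times the operator for $c=1$, which maps this span isomorphically onto that of $s\mathfrak b$. Comparing the braid relations for $c$ and for $1$, we see that
$$s\,e_{\mathfrak b}=c_s(\mathfrak b)\,e_{s\mathfrak b}\tag{c}$$
defines a representation of $W$ on the free module with basis $e_{\mathfrak b}$ indexed by the blocks.

If a path $\mathbf p$ starts in $\mathfrak b$ and has word $x$, then $xe_{\mathfrak b}=c(\mathbf p)e_{x\mathfrak b}$. Since $c_\sigma=1$, each $\sigma\in S_\lambda$ fixes $e_{\mathfrak b}$, and therefore so does $W_\lambda$. This gives (ii), and completes the proof of 0.7(b).

**5.4.** We prove 0.7(c). Choose a point $\xi_{\mathfrak b}$ in each representative block. A path with word $x$ starting in $\mathfrak b$ ends in $x\mathfrak b$. By 5.3(a), every point of $\tilde X$ is joined to exactly one $\xi_{\mathfrak b}$, and every element of $\Omega_{\mathfrak b}$ is represented by the word of a loop at $\xi_{\mathfrak b}$. For admissible $c$, condition (ii) shows that the weights of these loops define a character of $\Omega_{\mathfrak b}$.

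Equivalent systems give the same characters. Conversely, suppose that $c$ and $c'$ give the same characters. Put $f(\xi)=c(\mathbf p)/c'(\mathbf p)$, where $\mathbf p$ is a path from some $\xi_{\mathfrak b}$ to $\xi$. This is independent of $\mathbf p$, and rescaling by $f$ turns $c$ into $c'$.

Finally, let a character of each $\Omega_{\mathfrak b}$ be given. Inflate it to the stabilizer of $\mathfrak b$ and induce to $W$. The sum of these representations has the form 5.3(c), and $W_\lambda$ fixes the basis vector of each block of degree $\lambda$. The system so defined satisfies (ii) and has the given characters. ∎

## 6. Proof of Theorem 0.9

**6.1.** We test condition (iii) of 0.7(b) for $c^-$. Fix $\xi=(w,\lambda)$ and $J=\{s,t\}$ with $|W_J|=2m<\infty$. Write $\hat w$ for the involution $\alpha\mapsto w\alpha^*$ of $V$. Thus $c^-_s(w,\lambda)=-1$ means that $\alpha_s\notin R_\lambda$ and $\hat w\alpha_s=-\alpha_s$.

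Let $V_J$ be the Euclidean plane spanned by $\alpha_s,\alpha_t$, with fundamental chamber $C$. Put $D=W_J\cap W_\lambda$. If $1\ne u\in D$, some $\sigma\in S_\lambda$ has $u^{-1}\alpha_\sigma<0$, and this forces $\sigma\in W_J$. By induction, $D$ is generated by reflections. An element $z\in W_J$ is $\lambda$-minimal exactly when $z^{-1}C$ lies in the chamber $\Sigma$ of $D$ that contains $C$.

Follow a path from $\xi$ with letters in $J$. Record its current vertex as $z\eta$, where $\eta=(w',\lambda)$, $z$ is $\lambda$-minimal, and the word so far lies in $zD$. The next letter $s'$ corresponds to the wall of $z^{-1}C$ orthogonal to $\alpha=z^{-1}\alpha_{s'}$. There are two possibilities.

- If $\alpha\notin R_\lambda$, the chamber crosses this wall and $\eta$ is unchanged. The coefficient is $-1$ exactly when $\hat w'\alpha=-\alpha$.
- If $\alpha\in R_\lambda$, then $s_\alpha\in S_\lambda$. The chamber is unchanged, $\eta$ becomes $s_\alpha\star\eta$, and the coefficient is $1$.

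The pairs $(z,\eta)$ that can be reached form a circuit. The path is a neutral loop exactly when the pair returns to $(1,\xi)$. So we must find the parity of the number $\nu$ of edges of this circuit with coefficient $-1$.

If $D=1$, the circuit crosses each reflecting line twice, so $\nu$ is even.

Now let $|D|=2d$ and $e=m/d$. The sector $\Sigma$ consists of $e$ chambers, separated by $e-1$ inner walls. Let $\mathcal C\subset Dw$ be the set of $w'$ that occur. Then $\nu$ counts the pairs consisting of $w'\in\mathcal C$ and an inner wall whose normal is negated by $\hat w'$.

**6.2.** Suppose that $\hat wV_J\ne V_J$ and $\nu\ne0$. Replacing $w$ by another element of $\mathcal C$, we may assume that $\hat w\alpha=-\alpha$ for the normal $\alpha$ of an inner wall. Then $V_J\cap\hat wV_J=\mathbf R\alpha$.

If $x\in D$ commutes with $\hat w$, then $(x-1)V\subset\mathbf R\alpha$. So $x\in\{1,s_\alpha\}$, and $x=1$ because $s_\alpha\notin D$. It follows that all the operations $\sigma\star$ on $\mathcal C$ are twisted conjugations, and that $\mathcal C$ is a free $D$-orbit.

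Hence $\nu$ is the number of $x\in D$ for which the line $x(\alpha^\perp)$ meets the interior of $\Sigma$. The line $\alpha^\perp$ passes through exactly two chambers of $D$, so $\nu=2$. Thus $\nu$ is even whenever $\hat wV_J\ne V_J$.

**6.3.** Suppose that $\hat wV_J=V_J$, that is, $wW_J^*w^{-1}=W_J$. Then $\theta=\hat w|_{V_J}$ normalizes $D$. Restriction to $V_J$ identifies the twisted involutions in $Dw$ with the elements of square $1$ in $D\theta$. All of them lie in $\mathcal C$, because by descending with the operations $\sigma\star$ each is joined to the unique element of $D\theta$ preserving $\Sigma$.

Let $\kappa$ be the reflection in the bisector of $\Sigma$. The normalizer of $D$ in $O(V_J)$ is $D\sqcup D\kappa$. It contains $-1$, and $-1\in D$ exactly when $d$ is even.

An element of $D\theta$ negating the normal of an inner wall is either $-1$ or the reflection in that wall. In the second case it preserves $\Sigma$, so it is $\kappa$ and $e$ is even. Thus $-1$, if it lies in $D\theta$, contributes $e-1$ to $\nu$. The element $\kappa$, if it lies in $D\theta$, contributes $1$ for even $e$ and $0$ for odd $e$. We obtain:

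- if $e$ is odd, then $\nu\in\{0,e-1\}$ is even;
- if $e$ is even and $d$ is odd, then $\nu\in\{0,e\}$ is even;
- if $e$ and $d$ are both even, then $\nu\in\{e-1,1\}$ is odd.

Together with 0.7(b), this gives 0.9(a).

**6.4.** We prove 0.9(b). The formulas of [L1, Theorem 0.6] differ from those for $c^-$ only by signs $\delta'_{w,\lambda;s}$, which occur when $sw=ws$ and $|sw|>|w|$. By their definition in [L1, 0.3, 0.5], these signs are $1$ if $W$ has no double bond. In that case (a) shows that the braid relations hold. In any type, the signs are also $1$ if $w=1$ or $s\in W_\lambda$.

Suppose now that $st$ has order $4$, and that $\check\alpha_t$ is the shorter of the two coroots. Let $Y$ be the cocharacter lattice. Hypothesis [L1, 0.3(a)] gives $\check\alpha_t\notin2Y$. Hence also $\check\alpha_s+\check\alpha_t=s\check\alpha_t\notin2Y$. So there is $\lambda$ with $2\lambda=0$ on which $\check\alpha_s$ takes the value $0$ and $\check\alpha_t$ the value $1/2$. The element $t\lambda$ has the same properties.

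Put $b_w=a_{w,\lambda}+a_{w,t\lambda}$ and $k=v+v^{-1}$. The formulas of [L1, Theorem 0.6] read
$$\mathcal T_tb_1=b_1,\quad\mathcal T_tb_s=b_{tst},\quad\mathcal T_tb_{tst}=b_s,\quad\mathcal T_tb_{stst}=-b_{stst},$$
$$\mathcal T_sb_1=b_1+kb_s,\qquad\mathcal T_sb_{tst}=b_{tst}+kb_{stst}.$$
Therefore
$$(\mathcal T_s\mathcal T_t)^2b_1-(\mathcal T_t\mathcal T_s)^2b_1=2k^2b_{stst}\ne0 .$$
So the braid relation fails. ∎

The discrepancy arises as follows. For odd $q$, the argument in [L1, 3.9] requires the auxiliary integer $z$ of [L1, Theorem 0.4] to be odd. In [L1, 4.3] that theorem is applied with $z$ a multiple of the order of $\lambda$, which is even in the example above.

Even when $c^-$ is admissible, it can give a different module from $c=1$. For $SL_2$ and $\lambda$ of order $2$, the operator $\mathcal T_s$ has eigenvalues $1,1$ on $\mathbf M^1_\lambda$ and $1,-1$ on $\mathbf M^{c^-}_\lambda$.

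## 7. Bar operator and canonical basis

**7.1.** Let $\mathcal A=A[v,v^{-1}]$, where $A$ is a commutative ring and $v$ is an indeterminate. Let $c$ be admissible with values in $A^\times$.

For $\xi=(uz,\lambda)$ as in 4.2, let $f(\xi)$ be the weight of a path from $(z,\lambda)$ to $\xi$ with word in $W_\lambda$. This is well defined by 5.3(a) and 0.7(b).

By [L2, Theorems 0.2, 0.4], the involution module of $(W_\lambda,S_\lambda,\iota)$ has an involution which is semilinear for $v\mapsto v^{-1}$, fixes $a_1$, and conjugates each generator to its inverse. This involution fixes the elements
$$\sum_{y\le u}v^{|y|_\lambda-|u|_\lambda}P^\iota_{y,u}(v^2)\,a_y .$$
Here $y,u$ are $\iota$-twisted involutions, $P^\iota_{u,u}=1$, and for $y<u$ the polynomial $P^\iota_{y,u}$ has integer coefficients and degree less than $(|u|_\lambda-|y|_\lambda)/2$.

**Proposition 7.2.** (a) *There is a unique $A$-linear map $B:\mathbf M^c\to\mathbf M^c$ which satisfies $Bv=v^{-1}B$ and $B\mathcal T_s=\mathcal T_s^{-1}B$ for $s\in S$, and which fixes $a_{z,\lambda}$ for the minimal element $(z,\lambda)$ of each block. We have $B^2=1$.*

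(b) *For $\xi=(uz,\lambda)$ there is a unique $B$-fixed element of $a_\xi+\sum_\eta v^{-1}A[v^{-1}]a_\eta$, namely*
$$\hat a_\xi=\sum_{y\le u}v^{|y|_\lambda-|u|_\lambda}P^\iota_{y,u}(v^2)\,\frac{f(yz,\lambda)}{f(uz,\lambda)}\,a_{yz,\lambda}.$$
*These elements form a basis of $\mathbf M^c$.*

In the basis $f(\xi)a_\xi$, all the $c_\sigma$ of 5.3 equal $1$. Define $B$ on the span of each block to be the involution of [L2]. This gives the required relation in degree $\lambda$ for $s\in W_\lambda$.

For $s\notin W_\lambda$ we have $\mathcal T_s=\mathcal T_s^{-1}$ in degree $\lambda$. By 5.3(b), on each block this operator is a constant in $A^\times$ times the map $[s]$. That map is induced by an isomorphism of Coxeter systems with involution, so it commutes with $B$.

Any map as in (a) satisfies $B\mathcal T_\sigma=\mathcal T_\sigma^{-1}B$ for $\sigma\in S_\lambda$. Once $v+v^{-1}$ is inverted, $a_{z,\lambda}$ generates the span of its block under the $\mathcal T_\sigma$. This gives the uniqueness in (a).

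By 7.1, the elements $\hat a_\xi$ are fixed by $B$. By triangularity they form a basis of the lattice $\mathcal L=\sum_\eta A[v^{-1}]a_\eta$. Hence a $B$-fixed element of $v^{-1}\mathcal L$ is zero, and (b) follows. ∎
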